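\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of convergence for vector spin glasses]
{A short proof that the free energy of non-convex vector spin glasses converges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
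\begin{abstract}
We give a short proof of Ho's theorem that the enriched free energy of a
vector spin glass has a thermodynamic limit, whether or not the
interaction is convex. The proof uses a cascade with finitely many
levels, and its central estimate is one integration by parts in finite
dimension. It needs neither the Parisi equation nor stochastic calculus.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Ho \cite{Ho} recently proved that the free energy of a vector spin glass
converges even when the interaction is not convex. The purpose of this
note is to prove the same theorem by more elementary means.

Let $P_1$ be a probability measure on $\R^D$ with compact support, and
let $P_N=P_1^{\otimes N}$. Configurations are $D\times N$ matrices with
one column per site. Let $\xi:\R^{D\times D}\to\R$ be given by an
absolutely convergent power series with $\xi(0)=0$. For each $N$, let
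$H_N$ be a centered Gaussian process on $\R^{D\times N}$ such that
\[
 \E[H_N(\sigma)H_N(\tau)]=N\xi(\sigma\tau^\intercal/N).
\]
For matrices we write $a\cdot b=\tr(ab^\intercal)$ and
$|a|^2=a\cdot a$, and $\preceq$ is the positive semidefinite order. For
$1\leq r\leq\infty$, let $\mathcal Q_r$ consist of the right-continuous
$\preceq$-increasing paths $\sfq$ from $[0,1)$ to the positive
semidefinite $D\times D$ matrices that belong to $L^r$. For a bounded
path, $\sfq(1)$ is the left limit at $1$.

Let $\mathfrak R$ be the Ruelle probability cascade whose overlap
$\alpha\wedge\alpha'$ is uniform on $[0,1]$. Given $\mathfrak R$, let
$W_N^{\sfq}(\alpha)$ be a $D\times N$ matrix whose columns are
independent centered Gaussian processes with covariance
$\sfq(\alpha\wedge\alpha')$. Both objects are independent of $H_N$. The
enriched free energy at $t\geq0$ and $\sfq\in\mathcal Q_\infty$ is
\begin{multline}
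 \bar F_N(t,\sfq)=-\frac1N\E\log\iint
 \exp\Bigl(\sqrt{2t}\,H_N(\sigma)+\sqrt2\,W_N^{\sfq}(\alpha)\cdot\sigma\\
 -tN\xi(\sigma\sigma^\intercal/N)-\sfq(1)\cdot\sigma\sigma^\intercal\Bigr)
 \dd P_N(\sigma)\dd\mathfrak R(\alpha).
 \label{eq:free-energy}
\end{multline}
If $\supp P_1$ lies in the ball of radius $r$ centered at the origin, then
\cite[Propositions~3.1 and~5.1]{CM}
\begin{equation}
 |\bar F_N(t,\sfq)-\bar F_N(t,\sfq')|\leq r^2|\sfq-\sfq'|_{L^1},
 \label{eq:lipschitz}
\end{equation}
and this defines $\bar F_N(t,\cdot)$ on all of $\mathcal Q_1$.

\begin{thm}[Ho \cite{Ho}]
\label{thm:main}
For all $t\geq0$ and $\sfq\in\mathcal Q_1$, the sequence
$(\bar F_N(t,\sfq))_{N\geq1}$ has a finite limit $f(t,\sfq)$.
\end{thm}

Chen and Mourrat \cite[Theorem~1.2]{CM} proved the next statement under
the sole hypothesis that this limit exists. As noted in \cite{Ho}, it is
therefore unconditional. We put $\psi=\bar F_1(0,\cdot)$.

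\begin{cor}
For $t\geq0$ and $\sfq\in\mathcal Q_2$, the number $f(t,\sfq)$ is a
critical value of the functional
\[
 (\sfq',\sfp)\in\mathcal Q_2\times\mathcal Q_2\mapsto
 \psi(\sfq')+\langle\sfp,\sfq-\sfq'\rangle_{L^2}
 +t\int_0^1\xi(\sfp(u))\dd u.
\]
\end{cor}

Apart from \eqref{eq:lipschitz} and Gaussian integration by parts, our
proof of Theorem~\ref{thm:main} quotes two classical results: the
recursive formula for finite cascades, stated in \eqref{eq:cascade}, and
the Brascamp--Lieb inequality, stated in Section~\ref{sec:log-concave}.

\subsection{Related work}

For convex interactions, the limit exists by the interpolation of Guerra
and Toninelli \cite{GT}. Without convexity their error term has no sign.
Ho \cite{Ho} showed that this term is small if the spins are
discretized, the path is made strictly increasing, and all blocks are
required to have the same empirical measure. He used that two such
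blocks can be exchanged without changing the configuration, and that the
disorder is log-concave conditionally on a sampled configuration. The
latter observation, with its use through the Brascamp--Lieb inequality,
is due to Aronow and Lopatto \cite{AL}. We keep all of these ideas.

The limit has been identified for several multi-species models
\cite{CIM,CMsph,BM}, and for general vector spins by Chen, Ho and Issa
\cite{CHI}, whose work gives a second proof of Theorem~\ref{thm:main}.
The overlap estimates in \cite{Ho,BM,CHI} all rest on the Parisi
equation for the finite system and on the associated diffusion. Engler
and Ko \cite{EK} deduce synchronization from the estimate in \cite{BM}.

Our proof differs from Ho's in three ways. First, we compare the two
system sizes in one direction only. Restricting the large system can
only lower its partition function, so the entropy and transport argument
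that bounds the cost of this restriction is not needed. Second, the
number of cascade levels stays fixed while the sizes grow, so every
integral in the main argument is finite-dimensional. Third, and most
importantly, the overlap estimate has a new proof. In \cite{Ho}, the
conditional variance and the conditional mean of the overlaps are treated
separately, the mean by applying Brascamp--Lieb on path space to a
time-averaged nonlinear observable. We apply Brascamp--Lieb only to a
linear function, the difference between the Gaussian fields at two
consecutive levels. One integration by parts against this function
controls both quantities, through a telescoping sum. Integrating by parts
against a concentrated field is the device behind the Ghirlanda--Guerra
identities \cite{GG}.

We do not identify the limit, and we do not recover the rate $N^{-1/4}$
that \cite{Ho} obtains in addition when $P_1$ has finite support.

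\subsection*{Organization}

Section~\ref{sec:reduction} derives the theorem from a one-sided
comparison between the sizes $kn$ and $n$. Section~\ref{sec:interpolation}
sets up the cascade recursion and derives that comparison from a bound
on block overlaps. The bound is proved in Section~\ref{sec:overlap}.

\section{Reduction to a one-sided comparison}
\label{sec:reduction}

For $r>0$, the free energy is unchanged if we replace $P_1$ by its image
under $x\mapsto x/r$, $\xi$ by $\xi(r^2\,\cdot)$, and $\sfq$ by
$r^2\sfq$. We may therefore assume throughout that $\supp P_1$ lies in
the unit ball. All overlaps $\sigma\tau^\intercal/N$ then lie in the unit
ball of $\R^{D\times D}$. Let $L$ be a Lipschitz constant for $\xi$ on
that ball, so that also $|\xi|\leq L$ there. For bounded $\sfq$, put
$\Lambda=tL+|\sfq|_{L^\infty}$.

We call $\sfq$ a \emph{step path} if, for some integer $K$, it is
constant on each interval $[j/K,(j+1)/K)$. We call such a $K$
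\emph{adapted} to $\sfq$. Multiples of an adapted integer are adapted.

\begin{prop}
\label{prop:comparison}
If $P_1$ has finite support and $\sfq$ is a step path, then for every
$t\geq0$,
\[
 \limsup_{n\to\infty}\,\sup_{k\geq1}\,
 \bigl(\bar F_{kn}(t,\sfq)-\bar F_n(t,\sfq)\bigr)\leq0.
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main} assuming
Proposition~\ref{prop:comparison}}

A sequence that is a uniform limit of convergent sequences converges.
For $\sfq\in\mathcal Q_1$, the step paths
$u\mapsto\sfq(\lfloor Ku\rfloor/K)$ tend to $\sfq$ in $L^1$ by dominated
convergence. By \eqref{eq:lipschitz}, we may thus assume that $\sfq$ is a
step path. We now drop $(t,\sfq)$ from the notation.

Let $X,X'$ be measurable centered Gaussian processes indexed by a
probability space $(E,\nu)$, with bounded covariances $c,c'$. Then
\begin{equation}
 \Bigl|\E\log\int e^{X(x)-c(x,x)/2}\dd\nu(x)
 -\E\log\int e^{X'(x)-c'(x,x)/2}\dd\nu(x)\Bigr|
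 \leq\tfrac12\sup|c-c'|.
 \label{eq:gaussian-comparison}
\end{equation}
Indeed, take $X,X'$ independent and interpolate by
$\sqrt\theta X+\sqrt{1-\theta}X'$. By Gaussian integration by parts, the
derivative in $\theta$ is an average of $-\frac12(c-c')$ over two
replicas. Given $\mathfrak R$, the integral in \eqref{eq:free-energy} has
this form, with $\nu=P_N\otimes\mathfrak R$ and covariance
\[
 2tN\xi(\sigma\tau^\intercal/N)
 +2\sfq(\alpha\wedge\alpha')\cdot\sigma\tau^\intercal.
\]
Taking $X'=0$ shows that $|\bar F_N|\leq\Lambda$. We use
\eqref{eq:gaussian-comparison} twice more.

First, let $T$ be a Borel map from $\supp P_1$ to a finite subset of
$\supp P_1$, with $|T(x)-x|\leq\rho$ for all $x$. Replacing $P_1$ by its
image under $T$ amounts to applying $T$ to each column of $\sigma$ in the
exponent of \eqref{eq:free-energy}. This moves each overlap by at most
$2\rho$, and hence $\bar F_N$ by at most $2\rho\Lambda$. Since $\rho>0$
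is arbitrary, we may assume that $P_1$ has finite support.

Second, let $N'\leq N$, and view the model of size $N'$ as a function of
the first $N'$ columns of a configuration of size $N$. The overlaps in
the two models differ by at most $2(N-N')/N$, so the covariances differ
by at most $6\Lambda(N-N')$. Hence
$|N\bar F_N-N'\bar F_{N'}|\leq3\Lambda(N-N')$, and
\[
 |\bar F_N-\bar F_{N'}|\leq4\Lambda(N-N')/N.
\]
Taking $N'=n\lfloor N/n\rfloor$, we get
$\limsup_N\bar F_N\leq\sup_k\bar F_{kn}$ for every $n$. By
Proposition~\ref{prop:comparison}, it follows that
$\limsup_N\bar F_N\leq\liminf_n\bar F_n$. \qed

\section{Reduction to a bound on block overlaps}
\label{sec:interpolation}

From now on, $\Sigma=\supp P_1$ is a finite set with $M$ elements, $\sfq$
is a step path, and $K\geq3$ is adapted to $\sfq$. We write
$q_j=\sfq(j/K)$ for $0\leq j\leq K-1$.

\subsection{The cascade recursion}
\label{sec:recursion}

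The material in this subsection is standard. Lemmas~\ref{lem:hessian}
and~\ref{lem:derivative} are forms of the computation of Guerra
\cite{Guerra}, and the argument for Lemma~\ref{lem:subsets} appears in
\cite{PanchenkoPotts}. Continuous versions are used in \cite{Ho}. We
include the proofs.

Let $S$ be a finite set with weights $\mu(\sigma)>0$. For subsets of
$\Sigma^N$, the weights will always be given by $P_N$, without
normalization. A \emph{chain} on $S$ is a sequence
$\Gamma=(\Gamma_j)_{0\leq j\leq K-1}$ of symmetric $S\times S$ matrices
with
\[
 0=:\Gamma_{-1}\preceq\Gamma_0\preceq\dots\preceq\Gamma_{K-1}.
\]
Let $Y_0,\dots,Y_{K-1}$ be independent centered Gaussian vectors in
$\R^S$, where $Y_j$ has covariance $\Gamma_j-\Gamma_{j-1}$, and put
$X_j=Y_0+\dots+Y_j$. For $x\in\R^S$, define
\begin{equation}
\begin{aligned}
 \phi_{K-1}(x)&=\log\sum_{\sigma\in S}\mu(\sigma)\,
 e^{x(\sigma)-\Gamma_{K-1}(\sigma,\sigma)/2},\\
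 \phi_{j-1}(x)&=\frac Kj\log\E\, e^{\frac jK\phi_j(x+Y_j)},
 \qquad 1\leq j\leq K-1,
\end{aligned}
\label{eq:recursion}
\end{equation}
and set $\Psi(S,\Gamma)=\E\phi_0(Y_0)$. By backward induction, each
$\phi_j$ is smooth, has bounded derivatives of every positive order, and
is convex by H\"older's inequality. This justifies the differentiations
under expectations below.

For the step path $\sfq$, the cascade $\mathfrak R$ can be replaced by
the finite cascade with parameters $1/K,\dots,(K-1)/K$
\cite[Sections~3 and~4]{CM}. The recursive formula for finite cascades
\cite[Theorem~2.9]{PanchenkoBook}, applied conditionally on $H_N$ and on
the field at the root, then states that
\begin{equation}
 -N\bar F_N=\Psi(\Sigma^N,C_N),\qquad\text{where}\quad
 C_{N,j}(\sigma,\tau)=2tN\xi(\sigma\tau^\intercal/N)
 +2q_j\cdot\sigma\tau^\intercal.
 \label{eq:cascade}
\end{equation}

To each chain we attach a law $\bP$ for $(Y_0,\dots,Y_{K-1},\sigma)$,
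with expectation $\bE$. The vector $Y_0$ keeps its Gaussian law. Given
$Y_0,\dots,Y_{j-1}$, the vector $Y_j$ has density
$\exp(\frac jK(\phi_j(X_j)-\phi_{j-1}(X_{j-1})))$ with respect to its
Gaussian law. Given all the $Y_j$, the point $\sigma$ is drawn with
probability proportional to
$\mu(\sigma)e^{X_{K-1}(\sigma)-\Gamma_{K-1}(\sigma,\sigma)/2}$.
Multiplying these factors, we find that $\bP$ has density
\begin{equation}
 \exp\Bigl(X_{K-1}(\sigma)-\tfrac12\Gamma_{K-1}(\sigma,\sigma)
 -\frac1K\sum_{j=0}^{K-1}\phi_j(X_j)\Bigr)
 \label{eq:density}
\end{equation}
with respect to the product of the Gaussian laws and $\mu$. Let $\cG_j$
be generated by $Y_0,\dots,Y_j$, and let $p_j\in\R^S$ be the conditional
law of $\sigma$ given $\cG_j$. Then $(p_j)$ is a martingale under $\bP$.
For a function $h$ on $S\times S$, write
\[
 \langle h\rangle_j=\sum_{\tau,\tau'\in S}
 p_j(\tau)p_j(\tau')h(\tau,\tau').
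\]

\begin{lem}
\label{lem:hessian}
For $0\leq j\leq K-1$, we have $\nabla\phi_j(X_j)=p_j$ and
\begin{equation}
 \nabla^2\phi_j(X_j)+\frac jKp_jp_j^\intercal
 =\diag(p_j)-\frac1K\sum_{i=j}^{K-1}\bE[p_ip_i^\intercal\mid\cG_j].
 \label{eq:hessian}
\end{equation}
Consequently,
\begin{equation}
 \nabla^2\phi_j(X_j)\succeq\frac1K\bigl(\diag(p_j)-p_jp_j^\intercal\bigr).
 \label{eq:hessian-lower}
\end{equation}
\end{lem}

\begin{proof}
For $j=K-1$, the gradient is $p_j$ and the Hessian is
$\diag(p_j)-p_jp_j^\intercal$, as claimed. Suppose that the two
identities hold at some $j\geq1$. Differentiating
$e^{\frac jK\phi_{j-1}(x)}=\E e^{\frac jK\phi_j(x+Y_j)}$ once and twice
at $x=X_{j-1}$ gives
$\nabla\phi_{j-1}(X_{j-1})=\bE[p_j\mid\cG_{j-1}]=p_{j-1}$ and
\[
 \nabla^2\phi_{j-1}(X_{j-1})+\frac jKp_{j-1}p_{j-1}^\intercal
 =\bE\Bigl[\nabla^2\phi_j(X_j)+\frac jKp_jp_j^\intercal
 \Bigm|\cG_{j-1}\Bigr].
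\]
Subtracting $\frac1Kp_{j-1}p_{j-1}^\intercal$ yields \eqref{eq:hessian}
at $j-1$.

For a probability vector $p$, the matrix $\diag(p)-pp^\intercal$ is
positive semidefinite. Hence
$\bE[p_ip_i^\intercal\mid\cG_j]\preceq\diag(p_j)$ for $i>j$. Inserting
this in \eqref{eq:hessian} gives \eqref{eq:hessian-lower}, even with
$(j+1)/K$ in place of $1/K$.
\end{proof}

\begin{lem}
\label{lem:derivative}
Let $\Gamma^0,\Gamma^1$ be chains on $S$, and let $\bE_\theta$ be the
expectation attached to
$\Gamma^\theta=(1-\theta)\Gamma^0+\theta\Gamma^1$. Then
\[
 \Psi(S,\Gamma^1)-\Psi(S,\Gamma^0)
 =-\frac1{2K}\int_0^1\sum_{j=0}^{K-1}
 \bE_\theta\langle\Gamma_j^1-\Gamma_j^0\rangle_j\dd\theta.
\]
\end{lem}

\begin{proof}
Put $\dot\Gamma_j=\Gamma_j^1-\Gamma_j^0$. For a smooth function $h$ whose
derivatives grow at most exponentially, Gaussian integration by parts
gives
$\partial_\theta\E h(Y_j)
=\frac12(\dot\Gamma_j-\dot\Gamma_{j-1})\cdot\E\nabla^2h(Y_j)$.
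Applying this to \eqref{eq:recursion}, we obtain, for $1\leq j\leq K-1$,
\[
 \bE_\theta(\partial_\theta\phi_{j-1})(X_{j-1})
 =\bE_\theta(\partial_\theta\phi_j)(X_j)
 +\frac12(\dot\Gamma_j-\dot\Gamma_{j-1})\cdot
 \bE_\theta\Bigl[\nabla^2\phi_j(X_j)+\frac jKp_jp_j^\intercal\Bigr].
\]
The same formula holds for $j=0$, with
$\partial_\theta\Psi(S,\Gamma^\theta)$ on the left. At the last level,
\[
 (\partial_\theta\phi_{K-1})(X_{K-1})
 =-\tfrac12\dot\Gamma_{K-1}\cdot\diag(p_{K-1}).
\]
We sum over $j$ and insert \eqref{eq:hessian}. Since $\bE_\theta p_j$
does not depend on $j$, the terms containing $\diag$ cancel. What remains
is
\[
 \partial_\theta\Psi(S,\Gamma^\theta)
 =-\frac1{2K}\sum_{0\leq j\leq i\leq K-1}
 (\dot\Gamma_j-\dot\Gamma_{j-1})\cdot\bE_\theta[p_ip_i^\intercal]
 =-\frac1{2K}\sum_{i=0}^{K-1}\bE_\theta\langle\dot\Gamma_i\rangle_i.
 \qedhere
\]
\end{proof}

For a nonempty set $A\subseteq S$, we define $\Psi(A,\Gamma)$ by
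restricting the weights and the chain to $A$. Equivalently, we restrict
the sum in \eqref{eq:recursion} to $A$. In particular,
$\Psi(A,\Gamma)\leq\Psi(S,\Gamma)$.

\begin{lem}
\label{lem:subsets}
If $\Gamma_0=0$ and $S$ is partitioned into nonempty sets
$A_1,\dots,A_m$, then
\[
 \Psi(S,\Gamma)\leq\max_{1\leq i\leq m}\Psi(A_i,\Gamma)+K\log m.
\]
\end{lem}

\begin{proof}
Let $\phi_j^i$ be the functions \eqref{eq:recursion} with the sum
restricted to $A_i$. We claim that
\[
 e^{\frac{j+1}K\phi_j}\leq\sum_{i=1}^me^{\frac{j+1}K\phi_j^i},
 \qquad0\leq j\leq K-1.
\]
For $j=K-1$ this is an equality. To pass from $j$ to $j-1$, raise both
sides to the power $j/(j+1)$, use the subadditivity of this power, and
average over $Y_j$. Since $Y_0=0$, the case $j=0$ evaluated at $x=0$
proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comparison} assuming the
overlap bound}
\label{sec:blocks}

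We first modify the chain $C_N$ by moving its level $0$ to level $1$ and
adding a small field at each positive level:
\[
 \Gamma_{N,0}=0,\qquad
 \Gamma_{N,j}(\sigma,\tau)=C_{N,j}(\sigma,\tau)+\frac j{K^2}\,\sigma\cdot\tau
 \quad(1\leq j\leq K-1).
\]
Let $G_N=N^{-1}\Psi(\Sigma^N,\Gamma_N)$. The entries of
$\Gamma_{N,j}-C_{N,j}$ are bounded in absolute value by $2N\Lambda$ for
$j=0$, and by $N/K$ for $j\geq1$. By \eqref{eq:cascade} and
Lemma~\ref{lem:derivative},
\begin{equation}
 |G_N+\bar F_N|\leq(\Lambda+1)/K.
 \label{eq:modification}
\end{equation}

Fix $n,k\geq1$. Group the configurations in $\Sigma^n$ into classes, two
configurations being in the same class if they differ by a permutation of
the columns. There are at most $(n+1)^M$ classes. By
Lemma~\ref{lem:subsets}, some class $A$ satisfies
\begin{equation}
 \Psi(A,\Gamma_n)\geq nG_n-KM\log(n+1).
 \label{eq:class}
\end{equation}
Divide $kn$ sites into $k$ blocks of size $n$, write
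$\sigma=(\sigma^{(1)},\dots,\sigma^{(k)})$ accordingly, and let
$S=A^k\subseteq\Sigma^{kn}$. On $S$, consider the chains
\begin{equation}
 \Gamma_j^\theta(\sigma,\tau)
 =\theta\,\Gamma_{kn,j}(\sigma,\tau)
 +(1-\theta)\sum_{\ell=1}^k\Gamma_{n,j}(\sigma^{(\ell)},\tau^{(\ell)}),
 \qquad0\leq\theta\leq1.
 \label{eq:interpolation}
\end{equation}
At $\theta=1$ we have a restriction of the model of size $kn$. At
$\theta=0$, each $Y_j$ is a sum of independent copies, one for each
block, and every step of \eqref{eq:recursion} factorizes. Thus
\begin{equation}
 \Psi(S,\Gamma^1)\leq kn\,G_{kn},\qquad
 \Psi(S,\Gamma^0)=k\,\Psi(A,\Gamma_n).
 \label{eq:endpoints}
\end{equation}

Let $R_\ell(\sigma,\tau)=n^{-1}\sigma^{(\ell)}(\tau^{(\ell)})^\intercal$
be the overlap in block $\ell$. The following bound is proved in
Section~\ref{sec:overlap}.

\begin{prop}
\label{prop:overlap}
For all $\theta\in[0,1]$ and $1\leq\ell,\ell'\leq k$,
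\[
 \frac1K\sum_{j=0}^{K-1}
 \bE_\theta\bigl\langle|R_\ell-R_{\ell'}|^2\bigr\rangle_j
 \leq D^2\Bigl(\frac{16}K+\frac{12K^2}{\sqrt n}\Bigr).
\]
\end{prop}

We have $\Gamma_0^1=\Gamma_0^0=0$. For $j\geq1$, the terms that are
linear in the overlap cancel in $\Gamma_j^1-\Gamma_j^0$, so that
\[
 |(\Gamma_j^1-\Gamma_j^0)(\sigma,\tau)|
 =2tkn\,\Bigl|\xi\Bigl(\frac1k\sum_{\ell}R_\ell\Bigr)
 -\frac1k\sum_{\ell}\xi(R_\ell)\Bigr|
 \leq2tkn\,\frac L{k^2}\sum_{\ell,\ell'}|R_\ell-R_{\ell'}|.
\]
By Lemma~\ref{lem:derivative}, Proposition~\ref{prop:overlap} and the
Cauchy--Schwarz inequality,
\[
 \frac1{kn}|\Psi(S,\Gamma^1)-\Psi(S,\Gamma^0)|
 \leq4DtL\bigl(K^{-1/2}+Kn^{-1/4}\bigr).
\]
Together with \eqref{eq:modification}, \eqref{eq:class} and
\eqref{eq:endpoints}, this gives
\[
 \bar F_{kn}-\bar F_n
 \leq\frac{2(\Lambda+1)}K+\frac{KM\log(n+1)}n
 +4DtL\bigl(K^{-1/2}+Kn^{-1/4}\bigr).
\]
The right side does not depend on $k$. Letting $n\to\infty$, and then
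$K\to\infty$ along adapted integers, proves
Proposition~\ref{prop:comparison}. \qed

\section{Proof of Proposition~\ref{prop:overlap}}
\label{sec:overlap}

Fix $\theta$ and omit it from the notation. We may assume that $k\geq2$
and $(\ell,\ell')=(1,2)$. Let $\Delta(\sigma,\tau)$ be the $(a,b)$ entry
of $(R_1-R_2)(\sigma,\tau)$, so that $|\Delta|\leq2$. It suffices to show
that, for each of the $D^2$ pairs $(a,b)$,
\begin{equation}
 \sum_{j=0}^{K-1}\bE\langle\Delta^2\rangle_j
 \leq16+\frac{12K^3}{\sqrt n}.
 \label{eq:goal}
\end{equation}
We can write $\Delta(\sigma,\tau)=v\cdot\tau$, where
$v=v(\sigma)\in\R^{D\times kn}$ has entries $v_{b,i}=\sigma_{a,i}/n$ for
$i$ in the first block, $v_{b,i}=-\sigma_{a,i}/n$ for $i$ in the second
block, and zero elsewhere. In particular, $|v|^2\leq2/n$.

\subsection{The Gaussian fields given the configuration}
\label{sec:log-concave}

For $1\leq j\leq K-1$, the kernel
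$(\Gamma_j-\Gamma_{j-1})(\sigma,\tau)-K^{-2}\sigma\cdot\tau$ is positive
semidefinite by construction. Let $B_j$ be its positive semidefinite
square root. We realize the increments as $Y_0=0$ and
\[
 Y_j(\tau)=(B_jg_j)(\tau)+K^{-1}z_j\cdot\tau,\qquad1\leq j\leq K-1,
\]
where the $g_j\in\R^S$ and $z_j\in\R^{D\times kn}$ are independent
standard Gaussian vectors. Let $\omega=(g_j,z_j)_{1\leq j\leq K-1}$, and
extend $\bP$ to $(\omega,\sigma)$ using the density \eqref{eq:density}.
Under $\bP$, the conditional law of $\omega$ given $\sigma$ has a
Lebesgue density proportional to $e^{-V}$, where
\begin{equation}
 V(\omega)=\frac12|\omega|^2-X_{K-1}(\sigma)
 +\frac1K\sum_{j=0}^{K-1}\phi_j(X_j).
 \label{eq:potential}
\end{equation}
Each $X_j$ is linear in $\omega$ and each $\phi_j$ is convex, so
$\nabla^2V\succeq I$. The Brascamp--Lieb inequality
\cite[Theorem~4.1]{BL} implies that, under a probability density
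proportional to $e^{-V}$ with $V$ smooth and $\nabla^2V\succeq I$, a
linear function $\omega\mapsto y\cdot\omega$ has variance at most
$|y|^2$.

\begin{lem}
\label{lem:linear}
For $1\leq j\leq K-2$, the variable $w_j=v(\sigma)\cdot(z_j-z_{j+1})$
satisfies $\bE w_j^2\leq4/n$.
\end{lem}

\begin{proof}
Given $\sigma$, the variance of $w_j$ is at most $2|v|^2\leq4/n$. It
remains to check that its conditional mean vanishes.

Since $\sigma^{(1)}$ and $\sigma^{(2)}$ both belong to $A$, the sites of
the first block can be paired with those of the second so that paired
sites carry equal spins. Let $\pi$ exchange the two sites of each pair
and fix all other sites. Acting on columns, $\pi$ is an orthogonal
involution with $\pi\sigma=\sigma$ and $\pi v=-v$. It preserves $S$, the
weights, and the kernels \eqref{eq:interpolation}.

Let $\pi$ act on $\R^S$ by $(\pi x)(\tau)=x(\pi\tau)$. Then $\pi$
commutes with every $B_i^2$, hence with every $B_i$. Moreover,
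$\phi_i(\pi x)=\phi_i(x)$ by backward induction. The orthogonal map
$(g_i,z_i)_i\mapsto(\pi g_i,\pi z_i)_i$ sends each $X_i$ to $\pi X_i$, so
it preserves $V$. It changes the sign of $w_j$, and therefore
$\bE[w_j\mid\sigma]=0$.
\end{proof}

\subsection{Integration by parts}

For $0\leq j\leq K-1$, put
\[
 u_j=\sum_{\tau\in S}p_j(\tau)\Delta(\sigma,\tau),\qquad
 s_j=\sum_{\tau\in S}p_j(\tau)\Delta(\sigma,\tau)^2.
\]
Then $|u_j|\leq2$ and $0\leq s_j\leq4$. Since $\sigma$ has law $p_j$
given $\cG_j$, we have $\bE s_j=\bE\langle\Delta^2\rangle_j$.

Fix $1\leq j\leq K-2$ and condition on $\sigma$. Let $\partial$ be the
derivative in the direction that adds $v$ to $z_j$ and subtracts $v$ from
$z_{j+1}$. This direction moves only one of the partial sums:
\[
 \partial X_j=K^{-1}\Delta(\sigma,\cdot),\qquad
 \partial X_i=0\quad\text{for }i\neq j.
\]
Recall that $p_i=\nabla\phi_i(X_i)$. From \eqref{eq:potential} and
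\eqref{eq:hessian-lower}, we obtain
\[
 \partial V=w_j+K^{-2}u_j,\qquad
 \partial u_{j-1}=0,\qquad
 \partial u_j\geq K^{-2}(s_j-u_j^2).
\]
For a smooth bounded function $h$ of $\omega$ with bounded gradient,
integration by parts gives
$\bE[\partial h\mid\sigma]=\bE[h\,\partial V\mid\sigma]$. We take
$h=u_j-2u_{j-1}$ and average over $\sigma$, which yields
\[
 \bE[s_j-u_j^2]\leq\bE[u_j^2-2u_ju_{j-1}]+K^2\,\bE[hw_j].
\]
Since $|h|\leq6$, Lemma~\ref{lem:linear} gives
$\bE[hw_j]\leq12/\sqrt n$. Completing the square, we arrive at
\begin{equation}
 \bE s_j\leq\bE u_j^2-\bE u_{j-1}^2+\bE(u_j-u_{j-1})^2
 +\frac{12K^2}{\sqrt n}.
 \label{eq:telescoping}
\end{equation}

We sum \eqref{eq:telescoping} over $1\leq j\leq K-2$. The differences
$\bE u_j^2-\bE u_{j-1}^2$ add up to at most $4$. For the next term, let
$m_j=\bE[(\sigma^{(1)},\sigma^{(2)})\mid\cG_j]$. This is a martingale
with $|m_j|^2\leq2n$. As $v$ is supported on the first two blocks,
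$|u_j-u_{j-1}|\leq|v|\,|m_j-m_{j-1}|$. By the orthogonality of martingale
increments,
\[
 \sum_{j=1}^{K-2}\bE(u_j-u_{j-1})^2
 \leq\frac2n\sum_{j=1}^{K-2}\bE|m_j-m_{j-1}|^2\leq4.
\]
Finally, the two omitted levels contribute $\bE s_0+\bE s_{K-1}\leq8$.
Adding these bounds gives \eqref{eq:goal}. This proves
Proposition~\ref{prop:overlap}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
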